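\documentclass[aps,pra,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{One local uncertainty relation for three quantum correlations,
and the number of settings needed for steering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-qubit Werner state is steerable above visibility $1/2$, but a test with $n$ projective settings reaches only some threshold $p_n>1/2$. We prove that $n^{-3/2}/460\le p_n-1/2\le Cn^{-10/7}$. The exponents available from earlier work on zonotopes are $2$ and $5/4$, and the latter is the limit of every method based on uniform approximation of the Bloch ball. We also prove that, for all sufficiently large $n$, generalized measurements have exactly the same threshold $p_n$. Finally, we obtain one linear relation with $n$ settings per party whose steering threshold is exactly $p_n$ and whose entanglement and Bell thresholds converge to their optimal values. A single measured number then discriminates the three correlations.
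\end{abstract}

\maketitle

\section{Introduction}

Local measurements on a shared state produce a distribution $P(a,b|i,j)$. The correlation that it certifies depends on the description that it rules out~\cite{Wiseman}: (1) a separable state for entanglement, (2) a local hidden state (LHS) model for steering, and (3) a local hidden variable (LHV) model for Bell nonlocality. The usual benchmark is the Werner state~\cite{Werner}
\begin{equation}
\rho_W=p\,|\psi^-\rangle\langle\psi^-|+(1-p)\,\frac{I\otimes I}{4},
\end{equation}
where $|\psi^-\rangle$ is the singlet. Its three boundaries are $p=1/3$, $p=1/2$ and $p_B=1/K_G(3)\approx0.692$, with $K_G(3)$ the Grothendieck constant of order three~\cite{Werner,Wiseman,AGT,Capibara}. They do not move when positive operator-valued measures (POVMs) are allowed~\cite{ZC,Renner,ZZBC}. These values assume an unlimited number of settings.

Pramanik \textit{et al.}~\cite{Pramanik} cast tests of all three correlations in one linear form, which they call a local uncertainty relation. Each correlation has its own table of coefficients. With two or three settings, their tables detect $\rho_W$ above $1/3$, $1/\sqrt3$ and $1/\sqrt2$. This leaves two questions. How well can such a relation do with $n$ settings, and can one table serve all three purposes?

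For steering, let $p_n$ be the visibility up to which $\rho_W$ has an LHS model for every choice of $n$ projective measurements by Alice. Let $p_n^*\le p_n$ be the same quantity for POVMs with any finite number of outcomes. Particular finite tests were designed in Refs.~\cite{Saunders,Evans}. Bavaresco \textit{et al.}~\cite{Bavaresco} studied up to $18$ settings numerically and found evidence that POVMs do not help. Four and six dichotomic settings are treated in Refs.~\cite{Bluhm,FourSix}, and Zhang and Chen~\cite{ZhangChen} showed that the number of settings must diverge at the steering boundary.

The strongest estimates for large $n$ that we know of come from convex geometry. Finding $p_n$ amounts to maximizing the mean width of a zonotope with $n$ generators inside a ball, a problem studied by Jo\'os and L\'angi~\cite{JL}. Their estimates, with the approximation theorems of Refs.~\cite{BL,Matousek,Siegel}, give
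\begin{equation}
c\,n^{-2}\le p_n-\tfrac12\le C\,n^{-5/4}.
\label{old}
\end{equation}
The exponent $5/4$ is optimal for uniform approximation of the ball by zonotopes~\cite{BLM}.

Here we improve both exponents in Eq.~(\ref{old}), to $3/2$ and $10/7$. We then show that $p_n^*=p_n$ for all large $n$. Last, we extend an optimal steering test to a single table that is also asymptotically optimal for Bell nonlocality and entanglement. The proofs are in the Appendices.

\section{Verification of the three correlations with one relation}

Alice distributes a two-qubit state, and Bob wants to exclude a local description of it. Each has $n$ settings with outcomes $\pm1$. In an honest run they measure $\mathcal A_i=x_i\cdot\vec\sigma$ and $\mathcal B_j=b_j\cdot\vec\sigma$, where $x_i,b_j$ lie on the unit sphere $S\subset\mathbb R^3$. For a real table $M$, Bob evaluates
\begin{equation}
\mathcal F^n=-\sum_{i,j=1}^nM_{ij}\langle\mathcal A_i\mathcal B_j\rangle .
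\label{F}
\end{equation}
This is the form of Ref.~\cite{Pramanik} with $V(a,b|i,j)=-(-1)^{a+b}M_{ij}$. Put $v_i=\sum_jM_{ij}b_j$, take $x_i$ along $v_i$, and normalize $\sum_i|v_i|=1$. Then $\mathcal F^n=p$ on $\rho_W$. The largest values allowed by separable states, LHS models and LHV models are, respectively,
\begin{equation}
\mathcal C_1^n=\Big\|\sum_i|v_i|\,x_ix_i^{T}\Big\|,\qquad
\mathcal C_2^n=\max_{y\in S}\sum_i|v_i\cdot y|,\qquad
\mathcal C_3^n=\max_{\alpha_i,\beta_j=\pm1}\sum_{i,j}M_{ij}\alpha_i\beta_j ,
\end{equation}
where $\|\cdot\|$ is the operator norm. Each bound is therefore also the visibility above which the corresponding correlation is detected.

\subsection{Verification of steerability}

A standard duality (Appendix~\ref{A}) shows that no projective test does better than Eq.~(\ref{F}):
\begin{equation}
p_n=\min_{\sum_i|v_i|=1}\ \max_{y\in S}\ \sum_{i=1}^n|v_i\cdot y| .
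\label{pn}
\end{equation}

\begin{theorem}\label{T1}
There is an absolute constant $C$ such that, for every $n\ge1$,
\begin{equation}
\frac{1}{460\,n^{3/2}}\ \le\ p_n-\frac12\ \le\ \frac{C}{n^{10/7}} .
\end{equation}
\end{theorem}

For the lower bound (Appendix~\ref{B}), we adapt the density of hidden states to Alice's settings, using polynomials that vanish on those settings. For the upper bound (Appendix~\ref{C}), we place the settings on a slightly bent lattice. The discretization error is then concentrated on thin bands of Bob's Bloch sphere, and an LHS model cannot put enough weight on those bands to profit from it. This is compatible with Ref.~\cite{BLM}, because Eq.~(\ref{pn}) allows $\sum_i|v_i\cdot y|$ to fall well below its maximum on a small set.

\begin{theorem}\label{T2}
There is an $n_0$ such that $p_n^*=p_n$ for all $n\ge n_0$.
\end{theorem}

The proof is in Appendix~\ref{D}. References~\cite{ZC,Renner} give equality of the limits of the two sequences, whereas Theorem~\ref{T2} gives equality at a fixed finite number of settings. Since $p_n^*$ is nonincreasing, Theorem~\ref{T1} holds for POVMs and all $n$, with another positive constant in place of $1/460$.

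\subsection{Verification of Bell nonlocality and entanglement}

The steering bound depends on $M$ only through the vectors $v_i$. The remaining freedom can be used to lower the Bell bound.

\begin{theorem}\label{T3}
For all large $n$ there is a single relation~(\ref{F}), with $n$ settings per party and $\mathcal F^n=p$ on $\rho_W$, such that
\begin{equation}
\mathcal C_1^n=\tfrac13+O(n^{-10/7}),\qquad
\mathcal C_2^n=p_n,\qquad
\mathcal C_3^n=p_B+O(n^{-5/7}).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{Ap}. No relation has thresholds below $1/3$, $p_n$ and $p_B$. Thus, for any fixed Werner state and large enough $n$, one value of $\mathcal F^n$ certifies each of the three correlations that the state possesses.

\subsection{Communication cost and other states}

In the steering game of Ref.~\cite{Pramanik}, Bob announces a setting with $\log_2n$ bits. By Theorems~\ref{T1} and~\ref{T2}, the least number of settings that reveals steering at $p=1/2+\epsilon$ obeys
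\begin{equation}
\tfrac23\log_2\tfrac1\epsilon-O(1)\ \le\ \log_2n\ \le\ \tfrac7{10}\log_2\tfrac1\epsilon+O(1),
\end{equation}
with or without POVMs. Equation~(\ref{old}) gives the coefficients $1/2$ and $4/5$ for projective measurements.

The upper bound extends to any two-qubit state. Let $T_{kl}=\langle\sigma_k\otimes\sigma_l\rangle$, let $\omega$ be the uniform probability measure on $S$, and take optimal $v_i$ in Eq.~(\ref{pn}). For a rotation $O$, let Bob measure along $Ov_i$ and Alice along $-TOv_i$. The value is $\sum_i|TOv_i|$, and its average over $O$ is $\int|Tx|\,d\omega$. Hence $O(\epsilon^{-7/10})$ settings suffice whenever $\int|Tx|\,d\omega\ge1/2+\epsilon$. For Bell-diagonal states, $\int|Tx|\,d\omega=1/2$ is the exact boundary of projective steering~\cite{Jevtic,NguyenVu}.

\section{Conclusions}

One table of coefficients approaches all three boundaries of the Werner state, and it is exactly optimal for steering with its number of settings. The steering threshold converges faster than uniform approximation of the Bloch ball permits, and POVMs do not lower it once $n$ is large. Through the correspondence with joint measurability~\cite{Bavaresco}, Theorems~\ref{T1} and~\ref{T2} also describe the most incompatible sets of $n$ qubit measurements.

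We have not closed the gap between the exponents $10/7$ and $3/2$. The number $n_0$ comes from a compactness argument, so Theorem~\ref{T2} does not settle any specified small $n$.

\appendix

\section{Local descriptions and the cosine transform}\label{A}

We write $\lesssim$ for an inequality up to an absolute constant. For a measure $\mu$ on $\mathbb R^3$ put $N_\mu(x)=\int|x\cdot y|\,d\mu(y)$, and write $N_g$ when $\mu=g\omega$. For $x\in S$, the variable $x\cdot y$ is uniform on $[-1,1]$ under $\omega$. With Fubini's theorem this gives
\begin{equation}
\int N_\mu\,d\omega=\frac12\int|y|\,d\mu,\qquad
\int gN_\mu\,d\omega=\int N_g\,d\mu .
\label{fub}
\end{equation}

Outcome $s=\pm1$ of $\mathcal A_i$ leaves Bob with the unnormalized state $(I-sp\,x_i\cdot\vec\sigma)/4$. Write hidden states as $(I-y\cdot\vec\sigma)/2$. An LHS model exists if and only if there are a random $y$ in the unit ball and random signs $s_i$ with $\E[s_iy]=p\,x_i$. Indeed, a random overall flip of $(y,s_1,\dots,s_n)$ then gives the right marginals and makes the law of $y$ even. By convex separation, the condition is equivalent to $p\sum_iv_i\cdot x_i\le\max_{y\in S}\sum_i|v_i\cdot y|$ for all $v_i$. This proves Eq.~(\ref{pn}). Averaging over $y$ gives $p_n\ge1/2$.

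Taking the law of $y/p$ at $p=p_n$, we obtain the following fact. For any set $X\subset S$ of at most $n$ points there is an even probability measure $\mu$ on the ball of radius $1/p_n$ with
\begin{equation}
N_\mu(v)\ge\max_{x\in X}|x\cdot v|\qquad\text{for all }v .
\label{model}
\end{equation}
This is the zonoid picture of compatibility; see also Ref.~\cite{CZ}.

We use Bernstein's inequality, $\|f'\|_\infty\le L\|f\|_\infty$ for trigonometric polynomials of degree at most $L$. The Laplacian on $S$ is denoted by $\Delta$.

\begin{lemma}\label{L1}
Let $q$ be an even polynomial on $S$ of degree at most $L$, with $L\ge2$. There is an even polynomial $g$ with $N_g=q$, $\int g\,d\omega=2\int q\,d\omega$ and $\|g\|_\infty\le\pi L\|(\Delta+2)q\|_\infty$.
\end{lemma}

\begin{proof}
We have $(\Delta+2)|x\cdot y|=2\delta(x\cdot y)$. So $(\Delta+2)N_g(x)$ is the mean of $g$ over the great circle $x^\perp$. This mean multiplies harmonics of degree $l$ by the Legendre value $P_l(0)$, which is nonzero for even $l$. Hence the rotation-invariant map $g\mapsto N_g$ acts by a nonzero scalar on each even degree, and $g$ exists. Its mean follows from Eq.~(\ref{fub}).

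Fix $y\in S$. Let $\bar g(z)$ and $F(z)$ be the means of $g$ and $G=(\Delta+2)q$ over the circle $x\cdot y=z$. They are even polynomials of degree at most $L$. Funk's inversion formula reads
\[
g(y)=\bar g(1)=F(0)+\int_0^1\frac{F(0)-F(z)}{z^2}\,dz .
\]
It is clear for constants. For $\bar g=z^{2k}$ one has $F=\frac{(2k-1)!!}{(2k)!!}(1-z^2)^k$, and the right side equals $-\int_0^1F'(z)\,dz/z=1$, which verifies the formula.

Bernstein's inequality, applied twice to the even function $F(\sin\phi)$, gives $|F(0)-F(z)|\le\|G\|_\infty\min(2,\pi^2L^2z^2/8)$. Splitting the integral at $z=4/(\pi L)$ yields $|g(y)|\le(\pi L-1)\|G\|_\infty$.
\end{proof}

Lemma~\ref{L1} and Eq.~(\ref{fub}) also show that an even measure $\mu$ on a given sphere centered at the origin is determined by $N_\mu$.

\section{Hidden states adapted to $n$ settings}\label{B}

We prove the lower bound of Theorem~\ref{T1}. Let $v_i=|v_i|x_i$ with $\sum_i|v_i|=1$, and let $k=\lfloor2\sqrt n\rfloor$. The real homogeneous polynomials of degree $k$ form a subspace of $L^2(\omega)$ of dimension $D=(k+1)(k+2)/2>2n$. By rotation invariance, every orthonormal basis $(Y_l)$ satisfies $\sum_lY_l^2=D$ on $S$. Choose the basis so that all but the first $n$ elements vanish at every $x_i$, and put
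\[
q=\frac1D\sum_{l\le n}Y_l^2 .
\]
Then $0\le q\le1$ and $q(x_i)=1$, and the mean of $q$ is $q_0=n/D<1/2$.

The polynomial $q$ is even and has degree $L=2k\le4\sqrt n$. Bernstein's inequality for $q-1/2$ along two orthogonal great circles gives $|\Delta q|\le L^2$. Thus $\|(\Delta+2)(q-q_0)\|_\infty\le18n$. Lemma~\ref{L1} provides $g$ of mean zero with $N_g=q-q_0$ and $\|g\|_\infty\le72\pi n^{3/2}$.

With $t=1/(230\,n^{3/2})$, the function $1+tg$ is a probability density. Therefore
\[
\max_{y\in S}\sum_i|v_i\cdot y|\ \ge\ \sum_i|v_i|\,N_{1+tg}(x_i)=\frac12+t(1-q_0)\ \ge\ \frac12+\frac1{460\,n^{3/2}} .
\]

\section{Steering with settings on a bent lattice}\label{C}

We prove the upper bound of Theorem~\ref{T1}. Let $m$ be a large integer and set
\begin{equation}
\kappa=Km^{-5/7},\qquad A=m^{-5/2}\kappa^{-1/2},\qquad\text{so that}\qquad
A\kappa=K^{1/2}m^{-20/7},\quad A\kappa^{-3}=K^{-7/2}.
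\label{par}
\end{equation}
The constant $K\ge1$ is fixed at the end. Until then, implied constants do not depend on $K$, and $m$ is large enough that $\kappa$ is small.

\textit{The settings.} For $t\in\mathbb R^2$ let $E_1(t)=(t_1,t_2,1)$, and let $E_2,E_3$ be its cyclic shifts. Every line through the origin contains some $E_c(t)$ with $t\in[-1,1]^2$. A partition of unity on the projective plane therefore gives fixed smooth functions $\chi_c\ge0$, supported in $|t|\le3$ and positive on $|t|\le2$, such that
\[
\int f\,d\omega=\sum_{c=1}^3\int f(E_c(t))\,\chi_c(t)\,dt
\]
for every continuous even $f$ that is homogeneous of degree one. Define
\[
\Phi(t)=t+\kappa|t|^2\xi,\qquad\xi=(1,\sqrt2).
\]
On $|t|\le4$ we have $\|D\Phi-I\|\le1/2$, so $\Phi$ is a diffeomorphism there. Call $t$ a node if $|t|\le3$ and $m\Phi(t)\in\mathbb Z^2$. Each node and each $c$ give a setting and an auxiliary weight,
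\[
x=\frac{E_c(t)}{|E_c(t)|},\qquad
w_x=\frac{|E_c(t)|\,\chi_c(t)}{m^2\det D\Phi(t)} .
\]
The resulting list $X$ has $O(m^2)$ members. Given a large $n$, choose $m$ of order $\sqrt n$ with $|X|\le n$.

\textit{Step 1: the discretization error lies on thin bands.} For a positive measure $\mu$ on $S$ put $B(\mu)=\sup_{d\in S}\mu\{y:|y\cdot d|\le22\kappa\}$. We claim that, if $\mu$ has mass at most $2$,
\begin{equation}
\Big|\sum_{x\in X}w_xN_\mu(x)-\int N_\mu\,d\omega\Big|\ \lesssim\ m^{-3}+A\,B(\mu).
\label{quad}
\end{equation}
Fix $y\in S$ and consider $c=1$; the other charts are treated in the same way. By Poisson summation in the variable $\Phi(t)$, this chart contributes $\sum_{k\in\mathbb Z^2\setminus\{0\}}I_k(y)$ to $\sum_xw_x|x\cdot y|-1/2$, where
\[
I_k(y)=\int\chi_1(t)\,|E_1(t)\cdot y|\,e^{2\pi im\,k\cdot\Phi(t)}\,dt .
\]
The formula is valid because the summed function is continuous with compact support and, as shown below, the series converges absolutely.

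Rotate $t$ to coordinates $(\alpha,\beta)$ in which $E_1(t)\cdot y$ depends only on $\alpha$. With $\gamma=k\cdot\xi$, the phase separates:
\[
k\cdot\Phi=\phi_1(\alpha)+\phi_2(\beta),\qquad
\phi_1=k_\alpha\alpha+\kappa\gamma\alpha^2,\qquad
\phi_2=k_\beta\beta+\kappa\gamma\beta^2 .
\]
On the support of $\chi_1$, both $|2\kappa\gamma\alpha|$ and $|2\kappa\gamma\beta|$ are at most $11\kappa|k|$.

Suppose first that $|k_\beta|\ge22\kappa|k|$. Then $|\phi_2'|\ge11\kappa|k|\ge|\phi_2''|$, and the amplitude is smooth in $\beta$. Eleven integrations by parts in $\beta$ give
\[
|I_k|\lesssim(m\kappa|k|)^{-11}\le(m|k|)^{-3},
\]
since $m\kappa\ge m^{2/7}$.

Suppose instead that $|k_\beta|<22\kappa|k|$. Then $|y\cdot d_k|\le22\kappa$ for $d_k=(-k_2,k_1,0)/|k|$. We use van der Corput's estimate~\cite{Stein}: if $|\phi''|\ge\lambda$ and $\psi$ has compact support, then $|\int e^{i\phi}\psi|\lesssim\lambda^{-1/2}\|\psi'\|_1$. It shows that $G(\alpha)=\int\chi_1e^{2\pi im\phi_2}\,d\beta$ and its first two derivatives are $O((m\kappa|\gamma|)^{-1/2})$. The same bound holds for the compactly supported Lipschitz function $|E_1\cdot y|\,G(\alpha)$, for its derivative, and for the total variation of that derivative. Moreover, $|\phi_1'|\ge|k|/2$ and $|\phi_1''|\le|k|$. Two integrations by parts in $\alpha$ gain a factor $(m|k|)^{-2}$.

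In both cases, therefore,
\begin{equation}
|I_k(y)|\lesssim(m|k|)^{-3}+A\,c_k\,\mathbf 1\{|y\cdot d_k|\le22\kappa\},
\qquad c_k=|k|^{-2}|k\cdot\xi|^{-1/2}.
\label{Ik}
\end{equation}
Since $|k_1^2-2k_2^2|\ge1$, we have $|k\cdot\xi|\ge1/(\sqrt3|k|)$ for $k\ne0$. The $O(J^2)$ numbers $k\cdot\xi$ with $|k|<2J$, including zero, thus have spacing $\gtrsim1/J$. It follows that
\[
\sum_{J\le|k|<2J}c_k\lesssim J^{-2}\sum_{1\le l\lesssim J^2}(J/l)^{1/2}\lesssim J^{-1/2}.
\]
So $\sum_kc_k<\infty$. Summing Eq.~(\ref{Ik}) and integrating against $\mu$ proves Eq.~(\ref{quad}). For $\mu=2\omega$ we have $N_\mu=1$ on $S$, and hence
\begin{equation}
\Big|\sum_xw_x-1\Big|\lesssim A\kappa .
\label{mass}
\end{equation}

\textit{Step 2: control of a local model between the settings.} Take the measure of Eq.~(\ref{model}) for $X$. Weight it by $|y|$ and project it radially onto $S$. This leaves $N=N_\mu$ unchanged and gives a measure $\mu$ of mass at most $1/p_n\le2$. Since $N\ge1$ on $X$, all terms of
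\[
\mathcal E=\sum_{x\in X}w_x\,(N(x)-1)
\]
are nonnegative. We claim that there is a function $\Gamma\ge0$ on $S$ with
\begin{equation}
|N-1|\lesssim m^{-2}+\Gamma,\qquad\int\Gamma\,d\omega\lesssim\mathcal E .
\label{interp}
\end{equation}
Let $v\in S$. After a change of sign, $v$ is a positive multiple of some $E_c(t)$ with $t\in[-1,1]^2$. Every nearby disc of radius $2/m$ contains a node. So every closed half-disc of radius $5/m$ centered at $t$ contains one, and $t$ lies in the convex hull of the nodes within distance $5/m$. As $E_c$ is affine, $v=\sum'\lambda_xx$ with $\lambda_x\ge0$, where the primed sum runs over the corresponding settings.

These settings satisfy $x\cdot v\ge1-O(m^{-2})$, so $\sum'\lambda_x\le1+O(m^{-2})$. Equation~(\ref{model}) and the triangle inequality for $N$ give
\[
1-O(m^{-2})\le N(v)\le1+O(m^{-2})+2\Gamma(v),\qquad
\Gamma(v)={\sum}'(N(x)-1).
\]
Each setting used here has $w_x\gtrsim m^{-2}$, and it is used on a set of $v$ of measure $O(m^{-2})$. This proves Eq.~(\ref{interp}).

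\textit{Step 3: the weight of a band.} For a positive definite matrix $\Lambda$, substitute $x=\Lambda u/|\Lambda u|$ in $|\Lambda y|=2\int|\Lambda u\cdot y|\,d\omega(u)$. The result is
\[
|\Lambda y|=N_g(y),\qquad g(x)=\frac{2}{\det\Lambda\;|\Lambda^{-1}x|^4}.
\]
Fix $d\in S$, write $z=y\cdot d$, and take $\Lambda^2=r^2I+dd^T$ with $0<r\le1$. We obtain $g_r\ge0$ with $N_{g_r}=\sqrt{z^2+r^2}$ on $S$, $\|g_r\|_\infty\lesssim r^{-2}$ and $\|g_r\|_1\lesssim1$.

Put $s=22\kappa$ and $g=(2g_{\sqrt2s}-g_s-g_{\sqrt3s})/s$. The mean value theorem for second differences gives
\[
N_g(y)=\frac{s^3}{4(z^2+\theta s^2)^{3/2}}\qquad\text{for some }\theta=\theta(z)\in[1,3].
\]
Thus $N_g>0$ on $S$, $N_g\ge1/32$ on $|z|\le s$, and $\int g\,d\omega=2\int N_g\,d\omega\le s/2$. Also $\|g\|_1\lesssim s^{-1}$ and $\|g\|_\infty\lesssim s^{-3}$. By Eqs.~(\ref{fub}) and~(\ref{interp}),
\[
\frac1{32}\,\mu\{|z|\le s\}\le\int gN\,d\omega
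\le\int g\,d\omega+\int|g|\,|N-1|\,d\omega
\lesssim\kappa+\frac{1}{m^2\kappa}+\frac{\mathcal E}{\kappa^3}.
\]
Since $\kappa\ge1/m$, we conclude that $B(\mu)\lesssim\kappa+\kappa^{-3}\mathcal E$.

\textit{Step 4: conclusion.} Combining this with Eqs.~(\ref{par}), (\ref{quad}) and~(\ref{mass}),
\[
\mathcal E+1-\int N\,d\omega
=\Big(\sum_xw_xN(x)-\int N\,d\omega\Big)+\Big(1-\sum_xw_x\Big)
\le C_0\big(K^{1/2}m^{-20/7}+K^{-7/2}\mathcal E\big)
\]
with an absolute constant $C_0$. Fix $K$ so that $C_0K^{-7/2}\le1$. The term in $\mathcal E$ on the right is then absorbed on the left, and
\[
\frac1{2p_n}\ge\int N\,d\omega\ge1-O(m^{-20/7})=1-O(n^{-10/7}).
\]
Enlarging $C$ covers the finitely many remaining $n$. This completes the proof of Theorem~\ref{T1}.

\section{Steering with generalized measurements}\label{D}

We prove Theorem~\ref{T2}. Throughout, $U$ denotes a quadruple of vectors in $\mathbb R^3$, with repetitions allowed, whose convex hull contains $0$. Put
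\[
h_U(y)=\min_{u\in U}\,(|u|-u\cdot y).
\]

\textit{Normal form of a violated inequality.} A similar reduction is used in Ref.~\cite{ZZBC}. Suppose that $n$ POVMs steer $\rho_W$ at visibility $p$. Refine them to rank-one effects $w_{a|i}(I+e_{a|i}\cdot\vec\sigma)$, where $e_{a|i}\in S$, $\sum_aw_{a|i}=1$ and $\sum_aw_{a|i}e_{a|i}=0$. Write hidden states as $(I-p\,y\cdot\vec\sigma)/2$, with $|y|\le1/p$. Convex separation gives affine functions $f_{a|i}(y)=\alpha_{a|i}+u_{a|i}\cdot y$ such that
\[
\sum_i\max_af_{a|i}(y)<\sum_{i,a}w_{a|i}f_{a|i}(e_{a|i})\qquad\text{for }|y|\le1/p .
\]
Let $z_i$ minimize $\max_a(\alpha_{a|i}+|u_{a|i}-z|)$ over $z\in\mathbb R^3$, with minimum $Q_i$. The $i$th term on the right is at most $Q_i$.

The vectors $u_{a|i}-z_i$ attaining $Q_i$ have $0$ in their convex hull, since otherwise a shift of $z_i$ would shorten them all. By Carath\'eodory's theorem, some of them form a quadruple $U_i$. Then $\max_af_{a|i}(y)\ge Q_i-h_{U_i}(y)+z_i\cdot y$. Consequently
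\begin{equation}
\sum_{i=1}^n\int h_{U_i}\,d\mu>0\qquad\text{for every even probability measure $\mu$ on }|y|\le1/p .
\label{wit}
\end{equation}

Let $\tau$ be the uniform probability measure on the sphere of radius $2$. Let $W(\mu,\tau)$ be the supremum of $\int f\,d(\mu-\tau)$ over $1$-Lipschitz $f$. It metrizes weak convergence on a ball. The next lemma shows that, near $\tau$, one projective constraint controls a whole POVM.

\begin{lemma}\label{L2}
There is a $\delta>0$ such that every $U$ has a direction $x_U\in S$ with the following property. If $\mu$ is an even probability measure on $|y|\le2$ with $W(\mu,\tau)\le\delta$ and $N_\mu(x_U)\ge1$, then $\int h_U\,d\mu\le0$.
\end{lemma}

\begin{proof}
The zero quadruple is trivial, so normalize $\max_{u\in U}|u|=1$. Call $U$ projective if its entries form a set $\{e,-e\}$.

\textit{(i) If $U$ is not projective, then $\int h_U\,d\tau<0$.} If $0\in U$, this follows from $h_U\le\min(0,1-u\cdot y)$ for an entry with $|u|=1$. Otherwise choose distinct entries $u_a=|u_a|e_a$ and weights $w_a>0$ with $\sum_aw_a=1$ and $\sum_aw_ae_a=0$. Use coordinates that diagonalize $\sum_aw_ae_ae_a^T$, and let $s\in\{\pm1\}^3$ be the sign vector of $y$. We take the octant response of Ref.~\cite{ZZBC}, which builds on Ref.~\cite{Renner}:
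\[
P(a|s)=\tfrac12w_a(1+s\cdot e_a)^2 .
\]
These numbers sum to one over $a$. Under $\tau$, the mean of $y$ on the octant $s$ is $s$. Hence $\int P(a|s)\,d\tau=w_a$ and $\int P(a|s)\,y\,d\tau=w_ae_a$, so
\[
\int h_U\,d\tau\le\int\sum_aP(a|s)\,(|u_a|-u_a\cdot y)\,d\tau=0 .
\]

Suppose that equality holds. Then $h_U=|u_a|-u_a\cdot y$ on the octant $s$ whenever $P(a|s)>0$. Distinct affine functions cannot agree on a spherical octant, so $P$ takes only the values $0$ and $1$. As $w_a<1$, there is an $s$ with $P(a|s)=0$. Then $P(a|-s)=2w_a$, which forces $w_a=1/2$.

So there are two outcomes, with directions $\pm e$, and $(s\cdot e)^2=1$ for all $s$. This makes $e$ a coordinate axis. By continuity across the equator, $h_U=c(1-|e\cdot y|)$ on $|y|=2$, for some $c>0$. For any $u\in U$, evaluation on the equator and at the poles gives
\[
|u|-2|u_\perp|\ge c,\qquad|u|-2|u\cdot e|\ge-c .
\]
Their sum is $|u|\ge|u_\perp|+|u\cdot e|$. Hence both are equalities and one component vanishes. The first equality then gives $u=\pm ce$, so $U$ is projective.

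\textit{(ii) Nearly projective quadruples.} For $x\in S$ put $\theta_x(y)=(1+\operatorname{sgn}(x\cdot y))/2$, with $\operatorname{sgn}0=0$. There is a $c_1>0$ such that
\begin{equation}
\int\theta_x|\ell|\,d\mu\ge c_1|\nabla\ell|
\label{spread}
\end{equation}
for all $x$, all affine $\ell$, and all $\mu$ in a fixed neighborhood of $\tau$. Indeed, for $|\nabla\ell|=1$ the integrand dominates $\frac12(x\cdot y)_+\min(1,|\ell|)$ on $|y|\le2$. These functions form a compact family of $2$-Lipschitz functions with positive $\tau$-integrals.

Let $\eta=\min(c_1,1)/2$, and suppose that every entry of $U$ is at distance less than $\eta$ from $e$ or from $-e$, for some $e\in S$. Since $0$ is in the convex hull, the two groups of entries have convex combinations $c_+x$ and $-c_-x$, with $x\in S$ and $c_\pm\ge1/2$. Take $x_U=x$.

For the first group write $c_+x=\sum_a\lambda_au_a$ and $r_a=|u_a-c_+x|\le2\eta$. Put $f_a=|u_a|-u_a\cdot y$ and $\bar f=\sum_a\lambda_af_a$. Then
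\[
h_U\le\min_af_a\le\bar f-\frac12\sum_a\lambda_a|f_a-\bar f|,\qquad
\bar f\le c_+(1-x\cdot y)+\sum_a\lambda_ar_a^2 .
\]
The last inequality follows by averaging $|u_a|\le(|u_a|^2+c_+^2)/(2c_+)$. Since $\mu$ is even and $|\nabla(f_a-\bar f)|=r_a$, Eq.~(\ref{spread}) gives
\[
\int\theta_xh_U\,d\mu\le\frac{c_+}2\big(1-N_\mu(x)\big)+\frac12\sum_a\lambda_ar_a(r_a-c_1)\le0 .
\]
The second group gives the same bound for $\theta_{-x}=1-\theta_x$. Adding the two proves the claim for such $U$.

\textit{(iii) The remaining quadruples.} They form a compact set with no projective member. By (i), $\int h_U\,d\tau\le-c_2<0$ uniformly on this set. Each $h_U$ is $1$-Lipschitz, so any $x_U$ works once $\delta\le c_2$.
\end{proof}

\textit{Proof of Theorem~\ref{T2}.} Suppose that $p_n^*<p_n$ for infinitely many $n$. For each such $n$, take quadruples satisfying Eq.~(\ref{wit}) at $p=p_n$, and put $X_n=\{\pm x_{U_i}\}$. Pass to a subsequence along which $X_n$ converges to a closed set $X$ in the Hausdorff metric. It suffices to find even probability measures $\mu_n$ on $|y|\le1/p_n$ such that, for large $n$, $W(\mu_n,\tau)\le\delta$ and $N_{\mu_n}\ge1$ on $X_n$. Lemma~\ref{L2} then contradicts Eq.~(\ref{wit}).

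If $X=S$, take $\mu_n$ from Eq.~(\ref{model}) for the $n$ directions $x_{U_i}$. Any weak limit $\mu$ is supported in $|y|\le2$ and has $N_\mu\ge1$ on $S$. By Eq.~(\ref{fub}), it is supported on $|y|=2$ and $N_\mu=1$ on $S$. Hence $\mu=\tau$, and $\mu_n\to\tau$.

If $X\ne S$, the Weierstrass theorem gives an even polynomial $q$ of mean zero with $q>1$ on $X$, and so on $X_n$ for large $n$. Write $q=N_g$ by Lemma~\ref{L1}. Let $\mu_n$ be the image of $(1+tg)\omega$ under $y\mapsto y/p_n$. By Theorem~\ref{T1}, $p_n\to1/2$. For a small fixed $t>0$ and all large $n$, $\mu_n$ is therefore a probability measure with $W(\mu_n,\tau)\le\delta$, and $N_{\mu_n}\ge(1/2+t)/p_n\ge1$ on $X_n$. \hfill$\square$

\section{Entanglement and Bell bounds of an optimal steering relation}\label{Ap}

We prove Theorem~\ref{T3}. Take optimal $v_i=|v_i|x_i$ in Eq.~(\ref{pn}), so that $\mathcal C_2^n=p_n$. Put $\nu=\sum_i|v_i|\delta_{x_i}$ and $\epsilon=p_n-1/2$. The function $p_n-N_\nu$ is nonnegative on $S$ and has mean $\epsilon$. For continuous $g$ of mean zero, Eq.~(\ref{fub}) gives
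\begin{equation}
\int N_g\,d\nu=-\int g\,(p_n-N_\nu)\,d\omega\le\epsilon\max(-g).
\label{equi}
\end{equation}

\textit{Entanglement.} For $e\in S$, the harmonic $q(x)=(x\cdot e)^2-1/3$ satisfies $N_{8q}=q$. Equation~(\ref{equi}) gives $\mathcal C_1^n\le1/3+8\epsilon/3$. The matrix defining $\mathcal C_1^n$ has trace one, so $\mathcal C_1^n\ge1/3$.

\textit{Bell nonlocality.} Let $b_1,\dots,b_n$ be an $O(n^{-1/2})$-net of $S$. The convex hull of the points $\pm b_j$ contains a centered ball of radius $r=1-O(1/n)$. Choose $M$ to minimize $\mathcal C_3^n$ subject to $\sum_jM_{ij}b_j=v_i$. By linear programming duality, the minimum equals $\sum_iv_i\cdot t_i$ for some vectors $t_i$ with
\[
t_i\cdot b_j=\E[\alpha_i\beta_j],
\]
where $\alpha_i,\beta_j$ are signs on a finite probability space.

Let $Z$ be the set of $t\in\mathbb R^3$ for which some random variable $\alpha\in[-1,1]$ on that space gives $t\cdot b_j=\E[\alpha\beta_j]$ for all $j$. It is a symmetric polytope inside the ball of radius $1/r$, and it contains every $t_i$. Its support function $H(x)=\max_{t\in Z}t\cdot x$ therefore satisfies $\mathcal C_3^n\le\int H\,d\nu$.

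We first bound $\int H\,d\omega$. For $x\in S$, pick a vertex $t(x)$ of $Z$ with $t(x)\cdot x=H(x)$, and let $\alpha(x)$ be its response. For $b\in S$, write $rb=\sum_j\gamma_jb_j$ with $\sum_j|\gamma_j|\le1$, and put $\beta(b)=\sum_j\gamma_j\beta_j$. These choices can be made measurably. They define an LHV model for the correlation $r\,t(x)\cdot b$. Now apply a shared random rotation $O$ to both settings. By symmetry, the mean of $O^Tt(Ox)$ is $(\int H\,d\omega)\,x$. So the correlation $r(\int H\,d\omega)\,x\cdot b$ is local, and the definition of $p_B$ gives $\int H\,d\omega\le p_B/r$.

It remains to compare $\nu$ with $\omega$. Let $q$ be the spherical convolution of $H$ with the probability kernel proportional to $[\sin(J\theta/2)/\sin(\theta/2)]^6$, where $\theta$ is the angular distance. Then $q$ is an even polynomial of degree at most $3J$ with the same mean as $H$. The kernel centered at $x$ has barycenter $\lambda x$, with $\lambda=1-O(J^{-2})$. Convexity of $H$ gives $q\ge\lambda H$.

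The function $q$ is $(1/r)$-Lipschitz, because the shortest rotation taking $x$ to $x'$ moves no unit vector by more than $|x-x'|$. Bernstein's inequality, applied to derivatives along great circles, gives $\|\Delta q\|_\infty\lesssim J$. By Lemma~\ref{L1}, $q-\int q\,d\omega=N_g$ with $g$ of mean zero and $\|g\|_\infty\lesssim J^2$. Equation~(\ref{equi}) now yields
\[
\mathcal C_3^n\le\frac1\lambda\int q\,d\nu\le p_B+O\big(n^{-1}+J^{-2}+\epsilon J^2\big).
\]
Take $J=\lceil n^{5/14}\rceil$. By Theorem~\ref{T1}, the error is $O(n^{-5/7})$. Finally, $\mathcal C_3^n\ge p_B$ because $\rho_W$ is local for $p<p_B$. \hfill$\square$

\end{document}
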